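\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fso{\mathfrak{so}}
\def\bn{\bar\nabla}
\def\grad{\operatorname{grad}}
\def\Hess{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Codazzi spinors with arbitrary Codazzi tensor and the holonomy of their globally hyperbolic developments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the Riemannian manifolds with an imaginary or real Codazzi spinor, near every point in general and globally in the complete simply connected case. No condition is imposed on the Codazzi tensor. For imaginary spinors we compute the holonomy of the associated Lorentzian cylinder and, over a complete manifold, the maximal globally hyperbolic development. This removes the invertibility and boundedness assumptions from the structure and holonomy theorems of Baum and M\"uller. The main step is a description of all Codazzi tensors on Riemannian manifolds with parallel spinors.
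\end{abstract}

\tableofcontents

\section{Introduction}

The connected holonomy groups of Lorentzian manifolds are known by the work of L.~B\'erard-Bergery and A.~Ikemakhen \cite{BI}, Th.~Leistner \cite{Le} and A.~Galaev \cite{Ga}. To obtain global models with a parallel spinor, H.~Baum and O.~M\"uller \cite{BM} adapted a construction of Ch.~B\"ar, P.~Gauduchon and A.~Moroianu \cite{BGM}. It starts from an {\em imaginary Codazzi spinor} on a Riemannian manifold $(M^n,g)$, a non-trivial solution of
\[ \nabla_X\psi=i\,A(X)\cdot\psi \]
with a Codazzi tensor $A$. Such a spinor extends to a parallel spinor of the Lorentzian metric $-dt^2+(\1-2tA)^*g$. The main result of \cite{BM} has two parts. If $g$ is complete and the eigenvalues of $A$ are bounded away from zero, then $A^*g$ is a warped product $ds^2+e^{-4s}g_F$ whose fibre has parallel spinors. The resulting cylinders are globally hyperbolic, with restricted holonomy $Hol^0(F)\ltimes\R^{n-1}$ if $F$ has no flat factor. The assumption on $A$ is essential to the proof, which turns $\psi$ into a Killing spinor of $A^*g$ and applies \cite{Baum}.

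Later work went in other directions. Ya.~Bazaikin \cite{Baz} realized most special Lorentzian holonomy groups by globally hyperbolic metrics, and disconnected groups were studied in \cite{BLL}. Closest to our problem is the work of Leistner and A.~Lischewski \cite{LL}, extended to spin$^c$ manifolds by S.~Lockman \cite{Lo}. They allow any symmetric $A$ and assume that the Lorentzian Dirac current is lightlike. Their normal form contains a family of special holonomy metrics subject to flow equations. It is global if a certain vector field is complete, which never happens for the manifolds of Theorem~\ref{T5} below.

In this paper we solve the classification problem for Codazzi spinors without any assumption on $A$. Its rank may vary, and its eigenvalues may be unbounded or tend to zero.

In section \ref{S2} we recall the cylinder and introduce the models. In \S\ref{S31} we determine all Codazzi tensors on manifolds with parallel spinors (Theorem~\ref{T1}). On a complete irreducible manifold of this kind they are constant multiples of the identity, as was shown for the Eguchi--Hanson space in \cite[Theorem 4]{BM}. Locally, cones are the only exception. In \S\ref{S32} we deduce the structure theorem (Theorem~\ref{T2}). For a complete simply connected manifold it says that an imaginary Codazzi spinor exists if and only if
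\[ M=\Sigma\times F_1\times\dots\times F_r,\qquad g=g_\Sigma+\sum_i(a_iu+b_i)^2g_i , \]
and $2A$ is the Weingarten map of $M$ in the corresponding warped product over an open subset of $\R^{1,k}$. Here $\Sigma\subset\R^{1,k}$ is a complete spacelike hypersurface, $u$ is a linear function with lightlike gradient, $a_iu+b_i>0$ on $\Sigma$, and the $F_i$ are complete irreducible manifolds with parallel spinors. The same proof classifies real Codazzi spinors and gives the local structure at every point without completeness.

In \S\ref{S33} we compute the restricted holonomy of every cylinder (Theorem~\ref{T3}). For complete $M$ we find the maximal globally hyperbolic development (Theorem~\ref{T4}). In the weakly irreducible case we obtain $M$ and the full holonomy group without passing to a covering (Theorem~\ref{T5}); in the other cases we do not list the possible deck groups. The weakly irreducible connected groups produced by Codazzi spinors turn out to be exactly the groups $G\ltimes\R^{n-1}$, where $G$ is a product of groups $SU(l)$, $Sp(l)$, $G_2$, $Spin(7)$ and fixes no non-zero vector. This is therefore the exact range of the construction behind \cite[Corollary 3]{BM}. Section \ref{S4} contains examples, among them spacetimes which no invertible Codazzi tensor on a complete manifold produces.

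\section{Cylinders and model spaces}\label{S2}

\subsection{Codazzi spinors and cylinders}

Manifolds are connected and smooth. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=\ip{R(X,Y)Z}{U}$. A {\em Codazzi tensor} is a symmetric endomorphism field $A$ with $d^\nabla A=0$. A Lorentzian holonomy group is {\em weakly irreducible} if it has no proper non-zero non-degenerate invariant subspace.

\medskip\noindent{\bf Definition:} A {\em Codazzi spinor} for the Codazzi tensor $A$ on a Riemannian spin manifold $(M^n,g)$ is a non-trivial solution of $\nabla_X\psi=c\,A(X)\cdot\psi$. It is {\em real} if $c=1$ and {\em imaginary} if $c=i$. We put $\epsilon=c^2$ and $W=2A$.

\medskip For odd $n$ we admit both Clifford multiplications, which differ by a sign. The existence of a Codazzi spinor is then unaffected by the change $A\mapsto-A$, in every dimension. The {\em cylinder} of $(M,g,A)$ is
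\[ C=\{(t,x)\in\R\times M\mid \1-tW_x>0\},\qquad \bar g=\epsilon\,dt^2+(\1-tW)^*g . \]
We use the following facts from \cite{BGM} and \cite[\S2.3]{BM}. Their proofs are local on $M$ and need no bound on $A$. The field $\nu=\partial_t$ satisfies $\bar R(\nu,\cdot)=0$, and $W=-\bn\nu$ is the Weingarten map of $M=\{t=0\}$. A Codazzi spinor extends to a parallel spinor on $C$. If $\epsilon=-1$, its Dirac current is a non-zero parallel causal vector field. Conversely, let a spacelike hypersurface in a manifold with a parallel spinor have a unit normal that is annihilated by the curvature. Then its Weingarten map $2A$ is a Codazzi tensor, and the spinor restricts to a Codazzi spinor for $A$.

Let $E=TC|_M=TM\oplus\R\nu$. Since $\bar R(\nu,\cdot)=0$, parallel displacement along the $t$-lines identifies $(TC,\bn)$ with the pull-back of $(E,\bn)$. So $C$ and $E$ have the same holonomy group.

\subsection{Manifolds with parallel spinors}

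A simply connected Riemannian manifold $N$ has parallel spinors if and only if its holonomy algebra annihilates a non-zero spinor. In that case there is a parallel splitting
\[ TN=T_0\oplus T_1\oplus\dots\oplus T_r , \]
and the holonomy group is a product $H_1\times\dots\times H_r$. It is trivial on $T_0$, and $H_i$ acts irreducibly on $T_i$ as $SU(l)$ with $l\ge2$, $Sp(l)$, $G_2$ or $Spin(7)$ (cf. \cite{Wang}). We call $N$ a {\em block} if $TN=T_1$. Blocks have dimension at least $4$.

The metric of $N$ is Ricci-flat and hence analytic \cite{DK}. For an analytic connection, the holonomy algebra equals that of any connected open subset and the infinitesimal holonomy algebra at any point \cite[II.10]{KN}.

Let $P_i$ be the projection onto $T_i$. For $i\geq1$, an {\em Euler field} of $T_i$ is a section $\xi_i$ of $T_i$ with $\nabla\xi_i=P_i$.

\begin{Lemma}\label{L1}
An Euler field of $T_i$ on a connected open set is unique, extends to $N$ and has no zeros. If $N$ is complete, there is no Euler field.
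\end{Lemma}

\pf Euler fields are the parallel sections $(\xi,1)$ of the analytic connection $(\xi,a)\mapsto(\nabla\xi-aP_i,da)$ on $T_i\oplus\R$, so they extend. The difference of two of them is a parallel section of $T_i$, hence zero.

Now restrict $\xi_i$ to an integral manifold of $T_i$. The flow of $-\xi_i$ at time $s$ multiplies $|R|$ by $e^{2s}$. Near a zero it converges to that zero, which forces $R=0$ there and contradicts analyticity. On a complete integral manifold the function $\frac12|\xi_i|^2$, whose Hessian is the metric, has a minimum. This would be a zero of $\xi_i$. \qed

We put $\F_i=T_i\cap\xi_i^\perp$ if $T_i$ has an Euler field, and $\F_i=T_i$ otherwise. Thus $\F_i$ has rank at least $3$. In the first case the integral manifolds of $T_i$ are locally metric cones with radius $|\xi_i|$, and $\F_i$ is tangent to the cross sections.

\subsection{The models}

Let $\E$ be $\R^{k+1}$, $k\ge0$, with the metric $g_\E=\epsilon\,dx_0^2+dx_1^2+\dots+dx_k^2$.

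\medskip\noindent{\bf Definition:} Let $\rho_1,\dots,\rho_r$, $r\geq0$, be affine functions on $\E$ with pairwise orthogonal gradients $w_i$. Let $(F_i,g_i)$ be Riemannian manifolds such that each index $i$ is of one of the following types:
\begin{itemize}
\item[(P)] $\rho_i=1$, and $F_i$ is a block;
\item[(L)] $w_i$ is lightlike, and $F_i$ is a block without Euler field;
\item[(C)] $\ip{w_i}{w_i}=1$, and the metric cone over $F_i$ is a block.
\end{itemize}
Put $\Omega=\{\rho_1>0,\dots,\rho_r>0\}$ and $F=F_1\times\dots\times F_r$. The associated {\em model} is
\[ \cM=\Omega\times F,\qquad g_\cM=g_\E+\sum_i\rho_i^2g_i . \]
Let $\Sigma\to\Omega$ be a simply connected immersed spacelike hypersurface with unit normal $\nu$ and Weingarten map $W_\Sigma$. We call $\Sigma\times F$ a {\em standard hypersurface}, when equipped with its induced metric and its Weingarten map:
\begin{equation}\label{std}
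g=g_\Sigma+\sum_i\rho_i^2g_i,\qquad 2A=W_\Sigma\oplus\bigoplus_i\Big(-\frac{\nu(\rho_i)}{\rho_i}\Big)\1_{TF_i}.
\end{equation}

Orthogonal lightlike vectors are proportional. So the gradients of type (L) are multiples of one lightlike vector $V=\grad u$, with $u$ linear. Let $G$ be the product of the holonomy groups of the blocks of type (L), and let $m$ be the sum of their dimensions. Let $K$ be the product of the holonomy groups of the blocks in (P) and (C).

\begin{Proposition}\label{P1}
The holonomy group of $\cM$ is $K\times(G\ltimes\R^m)$. For $m>0$ the second factor acts in the usual way on a subspace $\R^{1,m+1}$ and fixes $V$, while $K$ acts on the orthogonal complement. The restriction of $T\cM$ to a standard hypersurface has the same holonomy group. Every standard hypersurface carries a Codazzi spinor for its tensor $A$.
\end{Proposition}

\pf Let $Y$ be a vector field on $F_i$ and $Z\in\E$ a constant vector. Denote by $X_i$ the $F_i$-component of $X\in T\cM$. The formulas for warped products \cite[Ch. 7]{ON} give
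\begin{equation}\label{conn}
\bn_X\frac{Y}{\rho_i}=\frac{\nabla^{F_i}_{X_i}Y}{\rho_i}-g_i(X_i,Y)\,w_i,\qquad \bn_XZ=\sum_i\ip{w_i}{Z}\frac{X_i}{\rho_i}.
\end{equation}
So the connection is the pull-back of a connection over $F$. Hence the curvature annihilates $T\Omega$, and restricting to $\Sigma\times F$ does not change the holonomy.

The functions of type (C) can be taken as Euclidean coordinates. Thus the cones, like the blocks of type (P), split off as Riemannian factors, and we may assume that every index is of type (L). Write $w_i=a_iV$. Constant vectors orthogonal to $V$ are parallel. The bundle $TF_i\oplus\R V$ is parallel, and its connection is pulled back from $F_i$. Its holonomy algebra is a subalgebra of $\fh_i\ltimes\R^{\dim F_i}$ which projects onto the holonomy algebra $\fh_i$ of $F_i$. By irreducibility it contains either all translations or none.

If it contains none, it is semisimple, so $\R V$ has a parallel complement. Write this complement as $\{Y/\rho_i+a_ig_i(\xi,Y)V\}$ with a vector field $\xi$ on $F_i$. Then (\ref{conn}) gives $\nabla^{F_i}\xi=\1$, which is excluded. So all translations occur. The loops in different $F_i$ contribute independently, and a Lorentz transformation fixing $V$ is determined by its restriction to $V^\perp$. This proves the formula for the holonomy.

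The translations act trivially on the spinors $\phi$ with $V\cdot\phi=0$. Hence the holonomy algebra annihilates a non-zero spinor, and $\cM$ has a parallel spinor. Since $\nu\in T\Omega$, it restricts to a Codazzi spinor. \qed

This computation follows \cite[Proposition 14]{BM}. The holonomy of the metrics $2\,du\,dv+u^2g$ is studied in arbitrary signature in \cite{ACL}.

\section{Codazzi spinors with arbitrary Codazzi tensors}

\subsection{Codazzi tensors on manifolds with parallel spinors}\label{S31}

Let $N$ be simply connected with parallel spinors, and let $B$ be a Codazzi tensor on $N$ with eigenspaces $V_\lambda$. By a theorem of A.~Derdzi\'nski and C.-L.~Shen \cite{DS}, valid for every Codazzi tensor, the curvature operator preserves each space $V_\lambda\wedge V_\mu$. In other words,
\begin{equation}\label{DS}
R(V_\lambda,V_\mu,V_{\lambda'},V_{\mu'})=0\quad\mbox{unless}\quad\{\lambda,\mu\}=\{\lambda',\mu'\}.
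\end{equation}

We work on the dense open set where the multiplicities are locally constant. The tensor $\Phi(X,Y,Z)=\ip{(\nabla_XB)Y}{Z}$ is totally symmetric. Write $\nabla=\nabla^0+\Gamma$, where $\nabla^0$ is the direct sum of the projected connections on the eigenbundles. For $Y,Y'\in V_\lambda$ and $Z\in V_\mu$ with $\mu\ne\lambda$, and for arbitrary $X$, differentiation of $BY=\lambda Y$ gives
\begin{equation}\label{Phi}
\Phi(X,Y,Y')=X(\lambda)\ip{Y}{Y'},\qquad \ip{\Gamma_XY}{Z}=\frac{\Phi(X,Y,Z)}{\lambda-\mu}.
\end{equation}

\begin{Proposition}\label{P2}
On this set $R(V_\lambda,V_\mu)=0$ whenever $\lambda\ne\mu$.
\end{Proposition}

\pf {\em Step 1: the partial Ricci tensors vanish.} Let $X\in V_\lambda$, and let $(z_b)$ be an orthonormal basis of any eigenspace $V_\mu$. Regard $R(X,z_b)$ as a 2-form. The Clifford element $\sum_bz_b\cdot R(X,z_b)$ annihilates a parallel spinor. By (\ref{DS}), its 3-form part lies in $V_\lambda\wedge V_\mu\wedge V_\mu$. These spaces are independent for different $\mu$, and the sum of the 3-form parts over all $\mu$ vanishes by the first Bianchi identity. So each of them vanishes. What remains is a real vector which annihilates a non-zero spinor. Hence
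\begin{equation}\label{pRic}
\sum_bR(X,z_b)z_b=0\qquad\mbox{for all $X\in TN$ and all $\mu$.}
\end{equation}

{\em Step 2: a formula for the mixed curvature.} Let $\lambda\ne\mu$, $X,Y\in V_\lambda$ and $Z,U\in V_\mu$. By (\ref{DS}) and the first Bianchi identity, $R(X,Z,U,Y)$ is symmetric in $X,Y$ and in $Z,U$. By (\ref{pRic}) it is trace-free in both pairs. We write $\equiv$ for equality up to terms containing a factor $\ip XY$ or $\ip ZU$. Let $\Phi_\kappa(X,Z)$ be the $V_\kappa$-component of the vector dual to $\Phi(X,Z,\cdot)$, and put
\[ Q_\kappa=\ip{\Phi_\kappa(X,Z)}{\Phi_\kappa(Y,U)}+\ip{\Phi_\kappa(X,U)}{\Phi_\kappa(Y,Z)} . \]
By (\ref{Phi}), the terms $(\nabla^0_X\Phi)(Y,Z,U)$ and $\Phi(\Gamma_XY,Z,U)$ contain the factor $\ip ZU$. The $V_\lambda$-components of $\Gamma_XZ$ and $\Gamma_XU$ are multiples of $X$, so they contribute multiples of $\ip XY$. This gives the first of the relations
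\[ (\nabla_X\Phi)(Y,Z,U)\equiv-\sum_{\kappa\ne\lambda,\mu}\frac{Q_\kappa}{\mu-\kappa},\qquad (\nabla_Z\Phi)(U,X,Y)\equiv-\sum_{\kappa\ne\lambda,\mu}\frac{Q_\kappa}{\lambda-\kappa}, \]
and the second follows by symmetry. By the Ricci identity, the difference of the left hand sides is $\ip{[R(X,Z),B]U}{Y}=(\mu-\lambda)R(X,Z,U,Y)$. We obtain an analogue of Cartan's identity for isoparametric hypersurfaces:
\begin{equation}\label{mixed}
R(X,Z,U,Y)\equiv\sum_{\kappa\ne\lambda,\mu}\frac{Q_\kappa}{(\lambda-\kappa)(\mu-\kappa)} .
\end{equation}

{\em Step 3: the second Bianchi identity.} Let $\lambda,\mu,\kappa$ be distinct, and fix $X\in V_\lambda$, $Z\in V_\mu$, $H\in V_\kappa$. With orthonormal bases $(x_a)$ of $V_\lambda$ and $(z_b)$ of $V_\mu$ put
\[ \sigma_{\lambda\mu}=\sum_{a,b}R(X,Z,z_b,x_a)\,\Phi(x_a,z_b,H). \]
Define $\sigma$ for the other ordered pairs by permuting $(\lambda,X)$, $(\mu,Z)$ and $(\kappa,H)$. Then $\sigma_{\lambda\mu}=\sigma_{\mu\lambda}$. Consider the identity
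\[ \sum_a\Big[(\nabla_{x_a}R)(X,Z,x_a,H)+(\nabla_XR)(Z,x_a,x_a,H)+(\nabla_ZR)(x_a,X,x_a,H)\Big]=0 . \]
The $\nabla^0$-derivatives of $R$ again satisfy (\ref{DS}), so they vanish on these arguments. Of the twelve sums containing $\Gamma$, nine vanish by (\ref{DS}) or (\ref{pRic}). By (\ref{Phi}), the other three give
\begin{align*}
0&=-\sum_a\Big[R(X,\Gamma_{x_a}Z,x_a,H)+R(X,Z,x_a,\Gamma_{x_a}H)+R(\Gamma_Zx_a,X,x_a,H)\Big]\\
&=\frac{\sigma_{\lambda\kappa}}{\mu-\kappa}+\frac{\sigma_{\lambda\mu}}{\kappa-\mu}-\frac{\sigma_{\lambda\kappa}}{\lambda-\kappa}.
\end{align*}
For $\tau_{\lambda\mu}=\sigma_{\lambda\mu}/(\lambda-\mu)$ this says $\tau_{\lambda\mu}=\tau_{\lambda\kappa}$, and likewise for all permutations. Since $\tau$ is skew,
\[ \tau_{\lambda\mu}=\tau_{\lambda\kappa}=-\tau_{\kappa\lambda}=-\tau_{\kappa\mu}=\tau_{\mu\kappa}=\tau_{\mu\lambda}=-\tau_{\lambda\mu}. \]
Hence $\sigma_{\lambda\mu}=0$ for all $X,Z,H$.

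Finally, take the scalar product of (\ref{mixed}) with the tensor $R(X,Z,U,Y)$. The omitted terms drop out because this tensor is trace-free. Each $Q_\kappa$ contributes a multiple of $\sum\Phi(X,Z,H)\,\sigma_{\lambda\mu}$, summed over orthonormal bases, and this is zero. So $R(X,Z,U,Y)=0$, and (\ref{DS}) gives the claim. \qed

Consider a splitting $\mathcal V\oplus\mathcal V'$ of a tangent bundle with $\mathcal V$ integrable. A section $Z$ of $\mathcal V'$ is {\em projectable} if $[Z,X]\in\mathcal V$ for all sections $X$ of $\mathcal V$. Locally such sections span $\mathcal V'$.

\begin{Lemma}\label{L2}
Let a connection on a vector bundle satisfy $R(\mathcal V,\mathcal V')=0$. Let $\fg_x$ be the span of the values at $x$ of all $\nabla_{X_1}\cdots\nabla_{X_l}(R(X,Y))$, $l\geq0$, where all vector fields are sections of $\mathcal V$. If $\dim\fg_x$ is constant along the leaves, then $\fg$ is a parallel subbundle of the endomorphism bundle.
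\end{Lemma}

\pf The flow of a projectable $Z$ maps plaques to plaques, and $[\nabla_Z,\nabla_X]=\nabla_{[Z,X]}$ for sections $X$ of $\mathcal V$. So parallel displacement along the flow lines identifies the connections over the plaques, and with them the spaces $\fg_x$. Thus $\fg$ has constant rank and is preserved by $\nabla_Z$. It is preserved by $\nabla_X$ by definition. \qed

\begin{Theorem}\label{T1}
Let $B$ be a Codazzi tensor on a simply connected Riemannian manifold $N$ with parallel spinors.
\begin{enumerate}
\item For $i\ge1$, the tensor $B$ acts on $\F_i$ as multiplication by a function $\lambda_i$. If $T_i$ has no Euler field, $\lambda_i$ is constant. Otherwise $P_iB=\nabla(\lambda_i\xi_i)$.
\item If $N$ is complete, with de Rham decomposition $\R^l\times N_1\times\dots\times N_r$, then $B=\Hess h\oplus\lambda_1\1\oplus\dots\oplus\lambda_r\1$ with a function $h$ on $\R^l$ and constants $\lambda_i$.
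\end{enumerate}
\end{Theorem}

\pf Let $O$ be a connected open set on which the multiplicities are constant, and let $V_\lambda$ have rank at least $2$. By (\ref{Phi}) and the symmetry of $\Phi$, we have $d\lambda(V_\lambda)=0$. Moreover $\Gamma_XY=\ip XY\eta$ for $X,Y\in V_\lambda$, where $\eta\perp V_\lambda$ is defined by $(\lambda-B)\eta=\grad\lambda$. So $V_\lambda$ is integrable with umbilical leaves. By (\ref{DS}) and the Codazzi equation of these leaves, $\eta$ is parallel in their normal bundle:
\begin{equation}\label{eta}
\nabla_X\eta=-|\eta|^2X\qquad(X\in V_\lambda).
\end{equation}
Hence $U_\lambda=V_\lambda+\R\eta$ is parallel along each leaf.

Define $\fg^\lambda$ as in Lemma~\ref{L2}, with $\mathcal V=V_\lambda$ and $\mathcal V'=V_\lambda^\perp$. By (\ref{DS}), $\fg^\lambda\subset\Lambda^2U_\lambda$. After shrinking $O$, all $\fg^\lambda$ have constant rank. They are then parallel by Proposition~\ref{P2} and Lemma~\ref{L2}, and their sum contains all curvature endomorphisms.

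Fix $i\geq1$. Each $\fg^\lambda T_i$ is a parallel subbundle of $T_i$ over $O$. By analyticity, $T_i$ is irreducible and not flat over $O$. So for some $\lambda$ we have
\[ T_i=\fg^\lambda T_i\subset U_\lambda . \]

Suppose first that $P_i\eta=0$ on $O$. Then $T_i\subset V_\lambda$. Since $T_i$ is parallel, $\eta=0$, and so $d\lambda=0$.

Otherwise we shrink $O$ so that $P_i\eta$ has no zeros, and put $\xi=-P_i\eta/|\eta|^2$. By (\ref{eta}), the $T_i$-valued 1-form $\alpha=\nabla\xi-P_i$ vanishes on $V_\lambda$. For a section $X$ of $V_\lambda$ and a projectable section $Z$ of $V_\lambda^\perp$, Proposition~\ref{P2} gives
\[ 0=R(X,Z)\xi=(d^\nabla\alpha)(X,Z)=\nabla_X(\alpha Z). \]
So $\alpha Z$ is annihilated by $\fg^\lambda$. It is therefore orthogonal to $\fg^\lambda T_i=T_i$, and vanishes. Thus $\xi$ is an Euler field, and $\F_i=T_i\cap\eta^\perp\subset V_\lambda$.

We have shown that $B$ is a multiple $\lambda_i$ of the identity on $\F_i$ over a dense set, hence everywhere. If there is no Euler field, only the first case occurs by Lemma~\ref{L1}, so $d\lambda_i=0$. If there is one, then $R(\cdot,\cdot)\xi_i=0$. The 1-form $P_iB-\nabla(\lambda_i\xi_i)$ is then closed and has values orthogonal to $\F_i$, so it equals $\omega\otimes\xi_i$ for a real 1-form $\omega$. The $\F_i$-component of its exterior derivative is $-\omega\wedge\mathrm{pr}_{\F_i}$. Since $\F_i$ has rank greater than $1$, we get $\omega=0$. This proves 1.

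In the complete case there are no Euler fields. So $B_0=B-\sum\lambda_iP_i$ is a Codazzi tensor which vanishes on all $T_i$, $i\ge1$. For $X\in T_i$ we get $(\nabla_XB_0)Y=(\nabla_YB_0)X=0$. Hence $B_0$ is a Codazzi tensor on $\R^l$, and thus a Hessian by the Poincar\'e lemma. \qed

The appearance of cones is related to the results on extrinsic hyperspheres in \cite{JMS}.

\begin{Corollary}\label{C1}
If a function $h$ on $N$ satisfies $R(\cdot,\cdot)\grad h=0$, then $dh(\F_i)=0$ for all $i\geq1$.
\end{Corollary}

\pf Both $\Hess h$ and $\frac12\Hess h^2=dh\otimes dh+h\Hess h$ are Codazzi tensors. So $dh\otimes dh$ is a multiple of the metric on $\F_i$. Its rank is at most $1$, so it vanishes there. \qed

\subsection{The structure theorem}\label{S32}

\begin{Theorem}\label{T2}
Let $A$ be an arbitrary Codazzi tensor on a Riemannian manifold $(M,g)$. Take $\epsilon=1$ for real and $\epsilon=-1$ for imaginary Codazzi spinors.
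\begin{enumerate}
\item If there is a Codazzi spinor for $A$, then every point has a neighbourhood on which $(g,A)$ is that of a standard hypersurface {\em(\ref{std})}.
\item Let $M$ be complete and simply connected. There is a Codazzi spinor for $A$ if and only if $(M,g,A)$ is a standard hypersurface with complete $\Sigma,F_1,\dots,F_r$.
\item In the situation of 2., if $\epsilon=-1$, then $\Sigma$ is an entire graph in $\R^{1,k}$ and only the types {\em(P)} and {\em(L)} occur. If $\epsilon=1$, only {\em(P)} and {\em(C)} occur, and the $F_i$ of type {\em(C)} are compact with real Killing spinors.
\end{enumerate}
\end{Theorem}

The proof rests on the following splitting of $E$.

\begin{Proposition}\label{P3}
Let $M$ be simply connected with a Codazzi spinor. There are an orthogonal splitting $E=E_0\oplus\F_1\oplus\dots\oplus\F_r$ with $\F_i\subset TM$, and pairwise orthogonal sections $\zeta_i$ of $E_0$, with the following properties.
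\begin{itemize}
\item[(a)] $\bn_XY-\ip XY\zeta_i\in\F_i$ for all $X\in TM$ and all sections $Y$ of $\F_i$.
\item[(b)] The curvature $\bar R(X,Y)$ annihilates $E_0$ and preserves each $\F_i$.
\item[(c)] For each $i$, one of the following holds. Either $\zeta_i$ is zero or lightlike at every point, and the integral manifolds of $\F_i$ are locally blocks without Euler field. Or $\zeta_i$ is spacelike, and they are locally the cross sections, at radius $|\zeta_i|^{-1}$, of cones which are blocks.
\end{itemize}
\end{Proposition}

\pf {\em Case 1: the spinor is real.} The cylinder $C$ is a simply connected Riemannian manifold with parallel spinors, and its curvature annihilates $dt$. By Corollary~\ref{C1}, its distributions $\F_i$ are tangent to $M$. Put $\zeta_i=-\xi_i/|\xi_i|^2$ if $T_i$ has an Euler field, and $\zeta_i=0$ otherwise. Then (a), (b) and (c) follow from the parallelism of $T_i$ and from $\bn\xi_i=P_i$.

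{\em Case 2: the spinor is imaginary with timelike Dirac current $V$.} Normalize $V$ to unit length. The Riemannian metric $\bar g+2V^\flat\otimes V^\flat$ has the same Levi-Civita connection as $\bar g$. The holonomy algebra lies in $\fso(V^\perp)$, and the spinor modules of the two metrics are isomorphic over this algebra. So the new metric has parallel spinors. Since $V\in T_0$, the argument of Case 1 applies.

{\em Case 3: the Dirac current $V$ is lightlike.} We use the foliation defined by $V$, as in \cite{Baum,LL}. Choosing the sign of $V$, write $V=f(\nu+e)$ along $M$, with $f>0$ and a unit vector field $e$ on $M$. The 1-form $\ip V\cdot=fe^\flat$ on $M$ is closed, and we write it as $du$. So $\cS=e^\perp\subset TM$ is integrable. Let $\theta$ be the orthogonal projection onto $\cS$, and put $D=\theta\bn$ and $\beta=f^{-1}\theta W$. On the leaves, $D$ is the Levi-Civita connection. For a section $Y$ of $\cS$ we have $\bn_XY\perp V$, and hence
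\begin{equation}\label{screen}
\bn_XY=D_XY-\ip{\beta X}{Y}V .
\end{equation}
The curvature $\bar R$ annihilates $\nu$ and $V$, hence $e$, and it preserves $\cS$. Therefore
\begin{equation}\label{forms}
R^D=\bar R|_\cS,\qquad R^D(e,\cdot)=0,\qquad d^D\beta=0,\qquad d^D\theta=du\wedge\beta .
\end{equation}
Here $\beta$ and $\theta$ are regarded as $\cS$-valued 1-forms on $M$. The last equation expresses that $\bn$ is torsion-free, because $\theta\bn e=f\beta$.

The holonomy algebra of $C$ lies in $\fso(n-1)\ltimes\R^{n-1}$ and annihilates a spinor $\phi\ne0$. Replacing $\phi$ by $V\cdot\phi$ if the latter is non-zero, we may assume $V\cdot\phi=0$. Then the translations annihilate $\phi$, and so does the holonomy algebra of $D$. Hence the leaves locally have parallel spinors and are analytic. Lemma~\ref{L2} now applies to $D$, with $\mathcal V=\cS$ and $\mathcal V'=\R e$. The holonomy algebras of the leaves form a parallel bundle which contains all values of $R^D$. By the Ambrose--Singer theorem they equal the holonomy algebra of $D$. So there is a $D$-parallel splitting $\cS=T_0\oplus\dots\oplus T_r$ which restricts to the holonomy splitting of every leaf.

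By (\ref{forms}), $\beta$ restricts to a Codazzi tensor on each leaf. We apply Theorem~\ref{T1} to simply connected plaques and obtain $\F_i$ and $\lambda_i$ on each leaf. Differentiating $f=-\ip V\nu$ gives $df=f\ip{We}{\cdot}$, so $\beta e$ is the leafwise gradient of $-1/f$. Evaluating $R^D\wedge\beta=d^Dd^D\beta=0$ on $(X,Y,e)$ gives $R^D(X,Y)\beta e=0$. By Corollary~\ref{C1}, $\beta e\perp\F_i$. Hence
\begin{equation}\label{beta}
\ip{\beta X}{Y}=\lambda_i\ip XY\qquad(X\in TM,\ Y\in\F_i).
\end{equation}

Next we compare the Euler fields of different leaves. Take a flow box $I\times L$ of the projectable field $Z=e/f$, with $L$ a simply connected plaque and $u$ the coordinate on $I$. Parallel displacement along $Z$ identifies the bundles $(T_i,D)$ over the plaques. Let $\theta_u$ and $\beta_u$ be the restrictions of $P_i\theta$ and $P_i\beta$ to the plaques. By (\ref{forms}),
\[ \partial_u\theta_u=\beta_u,\qquad \partial_u\beta_u=D(P_i\beta Z)\quad\mbox{on $L$.} \]
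Suppose that $T_i$ has an Euler field $\xi$ on the plaque $u=u_0$. Then $\theta_{u_0}=D\xi$, and $\beta_{u_0}=D(\lambda_i\xi)$ by Theorem~\ref{T1}. Integrating twice in $u$, we find a smooth family $\xi_u$ with $\theta_u=D\xi_u$. So every plaque of the box has an Euler field. Moreover $D(\partial_u\xi_u)=\beta_u=D(\lambda_i\xi_u)$, and hence $\partial_u\xi_u=\lambda_i\xi_u$.

Since $M$ is connected and Euler fields are unique, there are two possibilities. Either $T_i$ has no Euler field on any plaque, or the Euler fields form a smooth section $\xi_i$ on $M$ with $D_e\xi_i\in\R\xi_i$. In both cases $\F_i$ and $\lambda_i$ are smooth. We put
\[ \zeta_i=-\lambda_iV\qquad\mbox{or}\qquad\zeta_i=-\frac{\xi_i}{|\xi_i|^2}-\lambda_iV, \]
respectively. Then (a) follows from (\ref{screen}) and (\ref{beta}). The bundle $E_0$ is spanned by $\nu$, $e$, $T_0$ and the $\xi_i$, so (b) follows from (\ref{forms}). Property (c) holds by construction. \qed

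We also need S.~Hiepko's decomposition theorem (\cite{Hi}, see \cite{No} for several factors). Let $TM=\F_0\oplus\dots\oplus\F_r$ be an orthogonal splitting. Suppose that, for $i\ge1$, the distribution $\F_i^\perp$ is autoparallel and $\F_i$ has umbilical leaves with parallel mean curvature vector. Then $M$ is locally a multiply warped product along this splitting, with base tangent to $\F_0$. If $M$ is complete and simply connected, this holds globally.

\medskip\noindent{\bf Proof of Theorem \ref{T2}.} We may assume that $M$ is simply connected, and we apply Proposition~\ref{P3}. By (a), $\F_i$ has umbilical leaves whose mean curvature vector is the tangential part of $\zeta_i$, and $\F_i^\perp\cap TM$ is autoparallel. Also by (a), $W$ acts on $\F_i$ as the scalar $\mu_i=\ip{\zeta_i}{\nu}$. By (b) and the Gau{\ss} equation, $R^M(X,Y)Z\in\F_i$ for $X,Y,Z\in\F_i$. The Codazzi equation of the leaves then shows that their mean curvature vector is parallel. So we have
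\[ M=\Sigma\times F_1\times\dots\times F_r,\qquad g=g_\Sigma+\sum\rho_i^2g_i , \]
locally in general and globally in the complete case, with simply connected factors. The tangential part of $\zeta_i$ is $-\grad\log\rho_i$.

Fix a slice $\Sigma\times\{y\}$. Along it, $E_0=T\Sigma\oplus\R\nu$ is parallel by (a) and flat by (b). We identify it with the trivial bundle with fibre $\E$. The inclusion $T\Sigma\to E_0$ is a closed 1-form, so it integrates to an isometric immersion $\Sigma\to\E$ with normal $\nu$ and Weingarten map $W|_{T\Sigma}$.

Let $X$ be the lift of a vector field on $\Sigma$, and $Y$ the lift of a unit field on $F_i$. Then $\bn_XY=X(\log\rho_i)Y$, and $\bn_YY$ has $E_0$-component $\rho_i^2\zeta_i$. The $E_0$-component of $\bar R(X,Y)Y$ vanishes by (b), which gives
\[ 0=\bn_X(\rho_i^2\zeta_i)-X(\log\rho_i)\rho_i^2\zeta_i=\rho_i\bn_X(\rho_i\zeta_i). \]
Thus $w_i=-\rho_i\zeta_i$ is a constant vector, with tangential part $\grad\rho_i$. So $\rho_i$ is the restriction of an affine function with gradient $w_i$, and $\mu_i=-\nu(\rho_i)/\rho_i$. The $w_i$ are pairwise orthogonal. After rescaling $\rho_i$ and $g_i$ by constants, (c) shows that each index is of type (P), (L) or (C).

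This proves (\ref{std}) along the slice. It remains to see that $W$ does not depend on $y$. Let $Y$ be a section of $\F_i$, and let $X,X'$ be lifts from $\Sigma$. Since $T\Sigma$ is autoparallel and $W$-invariant,
\[ Y\ip{WX}{X'}=\ip{(\nabla_YW)X}{X'}=\ip{(\nabla_XW)X'}{Y}=0 . \]
For any $j$, choose a unit section $Y'$ of $\F_j$ orthogonal to $Y$. Then, by (a),
\[ Y(\mu_j)=\ip{(\nabla_{Y'}W)Y}{Y'}=(\mu_i-\mu_j)\ip{\nabla_{Y'}Y}{Y'}=0 . \]
This proves 1. A warped product is complete if and only if all its factors are, so 2. follows with Proposition~\ref{P1}.

For 3., let $\epsilon=-1$. The orthogonal projection of $\Sigma$ onto any spacelike hyperplane does not decrease lengths. Since $\Sigma$ is complete, it is a covering, and hence a diffeomorphism. In particular, an affine function with spacelike gradient takes all real values on $\Sigma$, which excludes type (C). For $\epsilon=1$ there are no lightlike vectors. The last assertion is B\"ar's correspondence \cite{Baer} together with the theorem of Myers. \qed

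\subsection{Holonomy and causal properties}\label{S33}

From now on all Codazzi spinors are imaginary.

\begin{Theorem}\label{T3}
Let $(M,g)$ be any Riemannian manifold with an imaginary Codazzi spinor. The restricted holonomy group of its cylinder is
\[ K\times(G\ltimes\R^m), \]
where $K$, $G$ and $m$ are those of the model at an arbitrary point of $M$.
\end{Theorem}

\pf Over a neighbourhood $\Sigma\times F$ as in Theorem~\ref{T2}, the bundle $E$ with its connection is the restriction of $T\cM$. Its holonomy group is given by Proposition~\ref{P1}. By analyticity and Lemma~\ref{L1}, this group does not change when the factors are shrunk. So the local holonomy groups of $E$ have constant dimension. They therefore agree with the restricted holonomy group \cite[II.10]{KN}. \qed

Now let $M$ be complete, with universal covering $\widetilde M=\Sigma\times F$. The entire spacelike graph $\Sigma\subset\E=\R^{1,k}$ is closed and acausal. Its domain of dependence $D(\Sigma)$ is therefore open and globally hyperbolic with Cauchy hypersurface $\Sigma$ \cite[Ch. 14]{ON}. For $p\in D(\Sigma)$, the lightlike line $p+\R V$ meets $\Sigma$, and the $\rho_i$ are constant on it. Hence $D(\Sigma)\subset\Omega$, and we can put
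\[ \cD=D(\Sigma)\times F\subset\cM . \]

\begin{Theorem}\label{T4}
Let $(M,g)$ be complete with an imaginary Codazzi spinor for an arbitrary Codazzi tensor $A$. The deck group $\Pi$ of $\widetilde M$ acts freely, properly and isometrically on $\cD$, and the following holds.
\begin{enumerate}
\item $\cD/\Pi$ is Ricci-flat and globally hyperbolic with complete Cauchy hypersurface $M$. It is the maximal globally hyperbolic vacuum development of $(M,g,2A)$. It carries a parallel spinor and has the same holonomy group as the cylinder.
\item If $D(\Sigma)=\E$, then $\cD$ is the geodesically complete product $\R^{1,k}\times F$. Otherwise it is timelike incomplete. This is always the case if $m>0$.
\item If $M$ is compact, then $m=0$.
\end{enumerate}
\end{Theorem}

\pf By (\ref{conn}), the curvature of $\cD$ is the direct sum of the curvatures of the blocks, so $\cD$ is Ricci-flat. Let $\gamma=(\gamma_0,\gamma_F)$ be a causal curve in $\cD$. Then $\gamma_0$ is causal, and $\sum\rho_i^2|\dot\gamma_i|^2\le\dot x_0^2$. If $\gamma_0$ has an end point in $D(\Sigma)$, then $\gamma_F$ has finite length near that end and converges, since $F$ is complete. So inextendible causal curves project to inextendible ones, and $\widetilde M$ is a Cauchy hypersurface.

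Suppose that $\cD$ is a proper open subset of a spacetime with the same Cauchy hypersurface. Then $k\ge1$, since for $k=0$ the space $\cD$ is geodesically complete. Up to time reversal, there is a future directed timelike curve $\gamma$ which starts on $\widetilde M$ and first leaves $\cD$ at a point $p$. As just shown, $\gamma_0$ has no future end point in $D(\Sigma)$. The set $J^-(p)\cap\widetilde M$ is compact; let $\Sigma_0$ be its projection to $\Sigma$. Every past directed causal ray from a point $\gamma_0(s)$ meets $\Sigma$. Lifting it to $\cD$ with constant $F$-component, we see that it meets $\Sigma_0$. Applied to one vertical and one lightlike ray, this shows that $\gamma_0$ is bounded. So $\gamma_0$ converges to a point $q$ of the future Cauchy horizon of $\Sigma$, and every past directed causal ray from $q$ meets $\Sigma_0$. But a past directed lightlike ray from $q$ stays in the horizon and misses $\Sigma$ \cite[Proposition 14.53]{ON}. This contradiction shows that $\cD$ is the maximal development of $\widetilde M$.

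By the uniqueness of the maximal development \cite{CG}, the action of $\Pi$ extends to $\cD$. It is proper, because the causal future and past of a compact set meet $\widetilde M$ in a compact set. The stabilizer of a point is therefore finite and fixes a timelike vector there. The geodesic in this direction meets $\widetilde M$ in a fixed point, so the stabilizer is trivial. Lifting curves shows that $M$ is a Cauchy hypersurface of $\cD/\Pi$. A larger development of $M$ would be covered by a larger development of $\widetilde M$, so $\cD/\Pi$ is maximal.

By (\ref{conn}), $T\cD$ and its restriction to $\widetilde M$ have the same holonomy group. Every loop in $\cD/\Pi$ is homotopic to a loop in $M$. So $\cD/\Pi$ has the holonomy group of $E$, and the spinor extends to a parallel one. This proves 1.

If $D(\Sigma)=\E$, the positive affine functions $\rho_i$ are constant. Otherwise some vertical line meets $\Sigma$ and leaves $D(\Sigma)$, and it gives an incomplete timelike geodesic of $\cD$. This proves 2.

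Let $m>0$. By Proposition~\ref{P1}, the only parallel causal vector fields on $\cD$ are the multiples of $V$. So $V$ is a multiple of the Dirac current, and $du$ descends to a 1-form without zeros on $M$. If $M$ were compact, the flow of the dual vector field would show that $u(\widetilde M)=\R$. This contradicts the positivity of a function $\rho_i$ of type (L). \qed

In the weakly irreducible case, the universal covering is not needed.

\begin{Theorem}\label{T5}
Let $(M^n,g)$ be complete, $n\ge2$, and let $A$ be a Codazzi tensor. The following statements are equivalent.
\begin{enumerate}
\item There is an imaginary Codazzi spinor for $A$, and the restricted holonomy group of the cylinder is weakly irreducible.
\item There are a complete spin manifold $(F,g_F)$ with a parallel spinor and without local flat factor, a parallel symmetric endomorphism $T$ of $TF$, and a function $u:\R\to\R\setminus\mathrm{spec}\,T$ with $u'>0$, such that $M=\R\times F$ and
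\[ g=ds^2+(u(s)-T)^*g_F,\qquad \pm2A=\frac{u''}{u'}\oplus u'\,(u-T)^{-1}. \]
\end{enumerate}
In this case let $v$ be a primitive of $1/(2u')$. The maximal development is
\begin{equation}\label{dev}
\big(u(\R)\times v(\R)\times F,\ \ 2\,du\,dv+(u-T)^*g_F\big),
\end{equation}
and its full holonomy group is $Hol(F,g_F)\ltimes\R^{n-1}$.
\end{Theorem}

\pf Assume 1. By Theorem~\ref{T3}, $m=n-1$. So $k=1$ and all indices are of type (L). Write $g_\E=2\,du\,dv$, and rescale the $g_i$ so that $\rho_i=|u-c_i|$ with constants $c_i$. Parametrize $\Sigma$ by arc length $s\in\R$, with $u'>0$. Then $2u'v'=1$ and $\nu=\pm(-u'\partial_u+v'\partial_v)$. So (\ref{std}) gives the stated formulas on $\widetilde M$, with $T=\sum c_iP_i$. The domain of dependence of $\Sigma$ is $u(\R)\times v(\R)$.

As in the last proof, a deck transformation preserves $du$, so it changes $u$ by a constant. The interval $u(\R)$ misses $c_1$ and thus has a finite end point. Hence the constant is zero. The transformation therefore preserves $s$ and $\partial_s$, and acts only on $F_1\times\dots\times F_r$. It preserves the polynomial $\sum(u-c_i)^2g_i$ in $u$, and so it preserves $\sum g_i$ and $T$. Let $F$ be the quotient. This gives 2. and (\ref{dev}), apart from the parallel spinor on $F$.

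Now consider the metric (\ref{dev}) for any complete $F$ without local flat factor whose universal covering has parallel spinors. The field $V=\partial_v$ is parallel. By (\ref{conn}), the map $Y\mapsto(u-T)^{-1}Y$ identifies $V^\perp/\R V$, as a bundle with connection, with the pull-back of $TF$. So the holonomy group lies in $Hol(F)\ltimes\R^{n-1}$ and projects onto $Hol(F)$. It contains the translations by Lemma~\ref{L1} and Proposition~\ref{P1}, and is therefore the whole group.

A spinor is fixed by all translations if and only if it is annihilated by $V$. These spinors form the pull-back of the spinor bundle of $F$, with its connection. Hence (\ref{dev}) has a parallel spinor if and only if $F$ has one (cf. \cite{BLL}). This completes the proof of 2. It also gives the converse, by restriction to the hypersurface $(u(s),v(s))\times F$. \qed

\begin{Corollary}\label{C2}
Let $n\geq2$. A connected weakly irreducible subgroup of $SO(1,n)$ is the restricted holonomy group of the cylinder of an imaginary Codazzi spinor if and only if it is conjugate to $G\ltimes\R^{n-1}$, where $G$ is a product of groups $SU(l)$, $Sp(l)$, $G_2$, $Spin(7)$ without non-zero fixed vector. Each of these groups occurs for a complete $M$. Every such $M$ is non-compact, and its maximal development is timelike incomplete.
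\end{Corollary}

\pf Necessity follows from Theorem~\ref{T3}. Complete blocks exist for all the groups in question \cite{Jo}, so Theorem~\ref{T5} with $T=0$ and $u=e^s$ gives existence. The last statement follows from Theorem~\ref{T4}. \qed

Groups whose orthogonal part fixes a vector, such as $\R^{n-1}$ itself, thus require other constructions, for instance that of \cite{Baz}.

\section{Examples}\label{S4}

{\bf Example 1.} Let $F$ be the product of two K3 surfaces with Ricci-flat K\"ahler metrics. In Theorem~\ref{T5} take $u=\arctan s$ and $T=\frac\pi2(P_1-P_2)$. The tensor $A$ is singular at $s=0$. The development is
\[ 2\,du\,dv+\Big(\frac\pi2-u\Big)^2g_1+\Big(\frac\pi2+u\Big)^2g_2,\qquad |u|<\frac\pi2,\quad v\in\R, \]
with holonomy $(SU(2)\times SU(2))\ltimes\R^8$. The potential $u$ of its parallel lightlike vector field is bounded. If $A$ is invertible in Theorem~\ref{T5}, then $u''$ has no zeros, and so $u$ is unbounded. Hence this spacetime is not the development of any complete manifold with a Codazzi spinor whose Codazzi tensor is invertible.

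\medskip\noindent{\bf Example 2.} Let $\Sigma\subset\R^{1,k}$ be the graph of a compactly supported function with gradient of length less than $1$, and let all indices be of type (P), with complete $F_i$. Then $\Sigma\times F$ is complete, and $A$ vanishes wherever the function is locally constant. So the rank of $A$ need not be constant. The development is $\R^{1,k}\times F$.

\medskip\noindent{\bf Example 3.} The exclusion of Euler fields in type (L) is necessary. For a cone $dr^2+r^2g_N$, the substitution $x=ur$, $\tilde v=v-\frac12ur^2$ gives
\[ 2\,du\,dv+u^2(dr^2+r^2g_N)=2\,du\,d\tilde v+dx^2+x^2g_N . \]
This metric is a product, and its holonomy contains no translations. The same holds for the cylinders over cones in \cite[Example 3]{BM}, because the parallel displacement in \cite[Proposition 14]{BM} is independent of the Codazzi tensor. So the holonomy formula of \cite[Theorem 3]{BM} does not apply to cones. They belong to type (C) and contribute to the factor $K$ in Theorem~\ref{T3}.

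\medskip\noindent{\bf Example 4.} In Theorem~\ref{T1} the parallel spinor cannot be replaced by Ricci-flatness. On a warped product $g_0+\rho^2g_1$, the projection onto the fibre, divided by $\rho$, is a Codazzi tensor. On the Riemannian Schwarzschild manifold $\R^2\times S^2$, which is complete, irreducible and Ricci-flat, this tensor is not a multiple of the identity.

{\small
\begin{thebibliography}{99}

\bibitem{ACL} D.~Alekseevsky, V.~Cort\'es, Th.~Leistner: Geometry and holonomy of indecomposable cones. arXiv:1902.02493.

\bibitem{Baer} Ch.~B\"ar: Real Killing spinors and holonomy. Comm. Math. Phys. 154 (1993), 509--521.

\bibitem{BGM} Ch.~B\"ar, P.~Gauduchon, A.~Moroianu: Generalized cylinders in semi-Riemannian and spin geometry. Math. Z. 249 (2005), 545--580.

\bibitem{Baum} H.~Baum: Complete Riemannian manifolds with imaginary Killing spinors. Ann. Global Anal. Geom. 7 (1989), 205--226.

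\bibitem{BLL} H.~Baum, K.~L\"arz, Th.~Leistner: On the full holonomy group of Lorentzian manifolds. Math. Z. 277 (2014), 797--828.

\bibitem{BM} H.~Baum, O.~M\"uller: Codazzi spinors and globally hyperbolic manifolds with special holonomy. Math. Z. 258 (2008), 185--211. Numbering as in arXiv:0704.3725.

\bibitem{Baz} Ya.~V.~Bazaikin: Globally hyperbolic Lorentzian manifolds with special holonomy groups. arXiv:0909.3630.

\bibitem{BI} L.~B\'erard-Bergery, A.~Ikemakhen: On the holonomy of Lorentzian manifolds. Proc. Sympos. Pure Math. 54 (1993), 27--40.

\bibitem{CG} Y.~Choquet-Bruhat, R.~Geroch: Global aspects of the Cauchy problem in general relativity. Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{DS} A.~Derdzi\'nski, C.-L.~Shen: Codazzi tensor fields, curvature and Pontryagin forms. Proc. London Math. Soc. (3) 47 (1983), 15--26.

\bibitem{DK} D.~DeTurck, J.~Kazdan: Some regularity theorems in Riemannian geometry. Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

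\bibitem{Ga} A.~Galaev: Metrics that realize all Lorentzian holonomy algebras. Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.

\bibitem{Hi} S.~Hiepko: Eine innere Kennzeichnung der verzerrten Produkte. Math. Ann. 241 (1979), 209--215.

\bibitem{JMS} T.~Jentsch, A.~Moroianu, U.~Semmelmann: Extrinsic hyperspheres in manifolds with special holonomy. arXiv:1107.1603.

\bibitem{Jo} D.~Joyce: Compact manifolds with special holonomy. Oxford University Press, 2000.

\bibitem{KN} S.~Kobayashi, K.~Nomizu: Foundations of differential geometry, vol. I. Interscience, 1963.

\bibitem{Le} Th.~Leistner: On the classification of Lorentzian holonomy groups. J. Differential Geom. 76 (2007), 423--484.

\bibitem{LL} Th.~Leistner, A.~Lischewski: Hyperbolic evolution equations, Lorentzian holonomy, and Riemannian generalised Killing spinors. J. Geom. Anal. 29 (2019), 33--82.

\bibitem{Lo} S.~Lockman: Semi-Riemannian spin$^c$ manifolds carrying generalized Killing spinors and the classification of Riemannian spin$^c$ manifolds admitting a type I imaginary generalized Killing spinor. arXiv:2509.08477.

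\bibitem{No} S.~N\"olker: Isometric immersions of warped products. Differential Geom. Appl. 6 (1996), 1--30.

\bibitem{ON} B.~O'Neill: Semi-Riemannian geometry. Academic Press, 1983.

\bibitem{Wang} M.~Y.~Wang: Parallel spinors and parallel forms. Ann. Global Anal. Geom. 7 (1989), 59--68.

\end{thebibliography}
}
\end{document}
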